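# Greybody Factors for Stationary de Sitter Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-frequency greybody factors of a massless scalar field are computed for stationary de Sitter black holes in $d\ge4$ dimensions, without assuming spherical symmetry, staticity or separability. For black holes of any size, and any number of non-degenerate horizons, the transmission between two horizons is proved to be $4A_iA_j/A^2+O(\omega^2)$, where $A_i,A_j$ are their areas and $A$ is the total horizon area. For small black holes, the formula $4h(\omega)A_H/A_C$, previously obtained by matching radial solutions, is proved for arbitrary shape, topology and rotation. The relative error is bounded uniformly from zero frequency up to a small multiple of the inverse black hole radius, with an almost optimal exponent. For rotating horizons the results concern the axisymmetric modes.

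**Keywords:** Black Holes, de Sitter Space, Greybody Factors.

## 1. Introduction and Discussion

A black hole in de Sitter (dS) space radiates thermally, but only part of the radiation gets past the surrounding geometry and crosses the cosmological horizon. For a bosonic field, the number of quanta doing so per unit time and frequency is $\gamma(\omega)/[2\pi(e^{\omega/T_H}-1)]$. The greybody factor $\gamma$ is the transmission probability, summed over angular modes. In this paper the field is a massless, minimally coupled scalar.

Harmark, Natário and Schiappa [1] computed the s-wave greybody factor of static, spherically symmetric black holes whose radius $R_H$ is much smaller than the dS radius. Set the latter to one. For $\omega\ll T_H$ and $\omega R_H\ll1$, they found

$$\gamma(\omega)\simeq4h(\omega)\frac{A_H}{A_C},\qquad h(\omega)=\frac{\pi}{\Gamma(\frac{d-1}2)^2}\left|\frac{\Gamma(\frac{d-1+i\omega}2)}{\Gamma(\frac{1+i\omega}2)}\right|^2. \tag{1.1}$$

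Here $A_H$ and $A_C$ are the areas of the event and cosmological horizons, and we have merged their expressions for even and odd $d$. The derivation needs a radial equation and a small black hole, and it gives no error bound. We shall show that the dependence on the areas alone is a general property of Killing horizons.

Our first result places no restriction on the size or number of the black holes. Let $\gamma_{ij}$ be the transmission probability from horizon $j$ to horizon $i$, summed over modes.

**Theorem 1.** *Consider a stationary region bounded by non-degenerate Killing horizons of areas $A_1,\dots,A_N$, satisfying (G1)–(G3) of section 2. For $i\ne j$, the function $\gamma_{ij}(\omega)$ is even and analytic near $\omega=0$, and*

$$\gamma_{ij}(\omega)=\frac{4A_iA_j}{(A_1+\dots+A_N)^2}+O(\omega^2). \tag{1.2}$$

In particular, the zero-frequency greybody factor is $4A_HA_C/(A_H+A_C)^2$, where $A_H$ is the total area of the black holes. This covers non-extremal Myers–Perry dS black holes with arbitrary spins, as well as equilibrium configurations of several black holes.

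Our second result gives the full frequency dependence when the black hole is small.

**Theorem 2.** *Consider a family of stationary black holes of size $\varepsilon$ in dS space, satisfying (S1) and (S2) of section 3, and let $0<\sigma\le\frac12$. There is $\delta_0>0$ such that, uniformly for $\omega>0$ and $\delta\equiv\varepsilon(1+\omega)\le\delta_0$,*

$$\gamma(\omega)=4h(\omega)\frac{A_H}{A_C}\Big(1+O\big(\delta^{1-\sigma}\big)\Big). \tag{1.3}$$

This is the whole range $R_H\ll1$, $\omega R_H\ll1$ of (1.1), including frequencies far above the cosmological scale. Within this class of metrics the exponent $1-\sigma$ cannot be raised above one.

Neither theorem uses the Einstein equations, and both allow ergoregions. If all horizons are generated by the stationary Killing field, every mode is counted. Otherwise we count the modes invariant under the rotations that enter the horizon generators. Superradiant modes are therefore not treated. Neither are extremal horizons, and the constants in our estimates may degenerate as extremality is approached.

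Let us compare with earlier work. For Schwarzschild dS, the zero-frequency limit was found in [2, 3], studied further in [4], and put on a rigorous footing in [5]. The four-dimensional matching calculation was recently refined in [6]. For rotating solutions, Jorge, de Oliveira and Rocha [7] extended (1.1) to small black holes in odd dimensions with equal spins, where the problem is again radial. They observed numerically that large black holes behave differently. Theorem 1 supplies the zero-frequency limit in that case.

In asymptotically flat space the corresponding statement is that the cross-section equals the horizon area [8]. Higuchi [9] extended it to stationary black holes, assuming that the scattering solution converges as $\omega\to0$. His observation that the limiting wave is constant also underlies Theorem 1, but here the convergence is proved. Our limiting scattering matrix is the Kirchhoff matrix of a junction, which is familiar from manifolds with cylindrical ends [10]. To our knowledge, neither theorem has been obtained before for geometries in which the wave equation does not separate.

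On the technical side, we keep the three regions of [1] and replace matching by estimates. Near the horizons we use the red-shift multiplier of Dafermos and Rodnianski [11]. The resulting Fredholm theory is a simple case of that of Vasy [12] and Warnick [13], and we derive the version we need. The resolvent pole at $\omega=0$ was computed for Kerr dS by Dyatlov [14]. Far from the black hole we use a multiplier of $r^p$ type [15]. The small-mass limit has been analyzed for quasinormal modes in [16, 17].

Natural next steps are uniformity in the extremal limit and the inclusion of superradiant modes. Gravitational perturbations would need new ideas, since our proof uses the fact that constants solve the static equation.

## 2. Black Holes of Arbitrary Size

We write $n=d-1$ and make the following assumptions.

- **(G1)** The region between the horizons is $\mathbb R_t\times\Sigma$, where $\Sigma$ is a compact connected $n$-manifold with boundary components $\mathcal H_1,\dots,\mathcal H_N$. The metric is smooth up to the boundary. It is invariant under $\partial_t$ and under a torus $\mathbb T$, possibly trivial, acting on $\Sigma$.
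- **(G2)** Each $\mathbb R\times\mathcal H_j$ is a future Killing horizon with constant surface gravity $k_j>0$. Its generator is $K_j=\partial_t+\Phi_j$, with $\Phi_j$ a generator of $\mathbb T$. In terms of an invariant boundary defining function $\rho\ge0$, this means that $\nabla\rho=bK_j$ on the horizon, with $b>0$, and that $|\nabla\rho|^2=2k_jb\rho+O(\rho^2)$.
- **(G3)** At every interior point, some combination of $\partial_t$ and the generators of $\mathbb T$ is timelike.

Thus $t$ behaves as an advanced time near a black hole and as a retarded time near a cosmological horizon. Its level sets need not be spacelike. All functions, vector fields and cutoffs below are $\mathbb T$-invariant.

### 2.1 The Scalar Wave Equation

Write the volume element as $dt\,d\mu$ and the inverse metric as

$$g^{-1}=-\alpha\,\partial_t\otimes\partial_t+\partial_t\otimes\beta+\beta\otimes\partial_t+Q, \tag{2.1}$$

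where $\alpha$, $\beta$ and $Q$ are a function, a vector field and a symmetric tensor on $\Sigma$. For a wave $e^{-i\omega t}u$, the wave equation is $P(\omega)u=0$, with

$$P(\omega)=L+i\omega(2\beta+\operatorname{div}\beta)-\omega^2\alpha,\qquad Lu=-\operatorname{div}(Q\,du). \tag{2.2}$$

Divergences are taken with respect to $\mu$. On $\mathcal H_j$, condition (G2) gives $\beta\rho=b$ and $Q(d\rho,\cdot)=b\Phi_j$. The area element is $dA=b\,d\mu/d\rho$, because in coordinates with $K_j=\partial_t$ the only non-zero component $g_{t\lambda}$ on the horizon is $g_{t\rho}=1/b$. We set

$$\langle u,v\rangle=\int_\Sigma u\bar v\,d\mu,\qquad\langle u,v\rangle_\partial=\int_{\partial\Sigma}u\bar v\,dA,\qquad A=\sum_jA_j .$$

In an ergoregion $Q$ is indefinite. However, adding $W\otimes\Phi+\Phi\otimes W$ to $Q$, with $\Phi$ a generator of $\mathbb T$ and $W$ an invariant vector field, does not change $L$ on invariant functions. Let $\nu$ be a vector field with $\nu\rho=1$ near the boundary. We first subtract $b(\nu\otimes\Phi_j+\Phi_j\otimes\nu)$, cut off to a collar of $\mathcal H_j$. This makes $Q(d\rho,\cdot)$ vanish on the boundary.

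Now let $\xi\neq0$ be a covector on $\Sigma$ annihilating the orbits of $\mathbb T$. In the interior it is spacelike, by (G3). On the boundary it annihilates $K_j$, so it is spacelike unless it is a multiple of $d\rho$. By compactness, adding a large multiple of $\sum\Phi\otimes\Phi$, summed over a basis of generators, makes $Q$ positive definite on $T^*\partial\Sigma$. It is then positive in a thin collar, and a larger multiple makes it positive in the remaining interior. We may therefore assume that $Q>0$ in the interior and that, near the boundary,

$$Q(\xi,\xi)\asymp\rho\,\xi_\rho^2+|\xi_\parallel|^2,\qquad Q(d\rho,\cdot)=O(\rho). \tag{2.3}$$

We write $q(u)=\int Q(du,d\bar u)\,d\mu$.

### 2.2 The Horizon Region

Waves regular on the future horizons will be taken in the space $\mathcal D=\{u\in H^1(\Sigma):Lu\in L^2\}$. Let $\chi_\eta(\rho)$ be a cutoff rising from $0$ to $1$ on $[\eta,2\eta]$. By (2.3), $|Q(du,d\chi_\eta)|\lesssim|du|$, and this term is supported in $\rho\le2\eta$. Integrating by parts against $\chi_\eta\bar v$ and letting $\eta\to0$ gives

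$$\langle Lu,v\rangle=\int Q(du,d\bar v)\,d\mu,\qquad u\in\mathcal D,\ v\in H^1. \tag{2.4}$$

Let $Y$ be a real vector field which, at each boundary component, either points strictly outwards or vanishes identically nearby. Define $E_Y=-\mathcal L_YQ-(\operatorname{div}Y)Q$. Where $Y$ points outwards,

$$E_Y(d\rho,d\rho)=-2k_jb\,Y\rho>0. \tag{2.5}$$

This is the red-shift effect. Since $d\rho$ is the only null direction of $Q$, the form $E_Y+CQ$ is non-negative for large $C$. It is positive definite except at boundary components near which $Y$ vanishes.

We claim that $L+1:\mathcal D\to L^2$ is bijective, with inverse bounded into $H^1$, and that

$$2\operatorname{Re}\langle Lu,Yu\rangle\ \ge\ \int E_Y(du,d\bar u)\,d\mu,\qquad u\in\mathcal D. \tag{2.6}$$

To prove this, replace $Q$ by the elliptic tensor $Q_\eta=Q+\eta\,\nu\otimes\nu$. Given $f\in L^2$, let $u_\eta\in H^2$ solve the Neumann problem $(L_\eta+1)u_\eta=f$. Then $q(u_\eta)+\|u_\eta\|^2\le\langle f,u_\eta\rangle$, and integration by parts gives

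$$2\operatorname{Re}\langle f-u_\eta,Yu_\eta\rangle=\int E_Y(du_\eta,d\bar u_\eta)\,d\mu+O(\eta\|du_\eta\|^2)+\int_{\partial\Sigma}(-Y\rho)\,Q_\eta(du_\eta,d\bar u_\eta)\frac{d\mu}{d\rho}.$$

The boundary term is non-negative. Taking $Y=-\nu$ shows that $\|u_\eta\|_{H^1}\lesssim\|f\|$, uniformly for small $\eta$. A weak limit $u$ lies in $\mathcal D$ and solves $(L+1)u=f$. It is the only such solution, by (2.4). Moreover,

$$\limsup q(u_\eta)\le\langle f,u\rangle-\|u\|^2=q(u).$$

Weak lower semicontinuity of $\int(E_Y+CQ)$ now gives (2.6).

We give $\mathcal D$ the graph norm of $L$. Take $Y=-\beta$ in (2.6) and express $Lu$ through $P(\omega)u$. For real $\omega$, the term $2i\omega\beta u$ drops out of the real part. Also $q(u)\lesssim(\|Pu\|+\|u\|_{H^1})\|u\|$. Hence

$$\|u\|_{H^1}\le C_\omega\big(\|P(\omega)u\|+\|u\|\big).$$

Thus $P(\omega):\mathcal D\to L^2$ is a continuous family of semi-Fredholm operators for real $\omega$. Its index is that of $L$, namely zero. We denote its inverse, when it exists, by $R(\omega)$.

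The kernel of $L$ consists of the constants, and its range is their orthogonal complement. The divergence theorem gives

$$\langle P(\omega)1,1\rangle=i\omega\int\operatorname{div}\beta\,d\mu+O(\omega^2)=-i\omega A+O(\omega^2).$$

Split off the constants. The off-diagonal blocks of $P(\omega)$ are $O(\omega)$, so the Schur complement is also $-i\omega A+O(\omega^2)$. For small complex $\omega\ne0$, it follows that

$$R(\omega)=\frac{i}{\omega A}\,\langle\,\cdot\,,1\rangle\,1+\text{holomorphic}. \tag{2.7}$$

### 2.3 Measurement of Fluxes

Let $\theta$ be real, smooth in the interior, and equal to $k_j^{-1}\log\rho$ near $\mathcal H_j$. The time $t-\theta$ is regular on the past horizons. Indeed,

$$e^{-i\omega\theta}P(\omega)e^{i\omega\theta}=\check P(-\omega),$$

where $\check P$ has the form (2.2), with the same $L$ and with

$$\check\beta=Q\,d\theta-\beta,\qquad\check\alpha=\alpha+2\beta\theta-Q(d\theta,d\theta).$$

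By (G2) and (2.3), these coefficients are smooth up to the boundary, and $\check\beta\rho=b$ there. Everything proved for $P$ therefore holds for $\check P$.

We consider waves of the form

$$u=u_++e^{i\omega\theta}u_-,\qquad u_\pm\in\mathcal D.$$

The boundary value of $u_-$ is the amplitude emerging from the past horizons, and that of $u_+$ is the amplitude crossing the future horizons. Both are determined by $u$ for real $\omega\ne0$, since $e^{i\omega\theta}u_-\in H^1$ forces $u_-/\rho\in L^2$.

For two such waves, $\bar vPu-u\overline{Pv}=-\operatorname{div}\mathcal J$, with

$$\mathcal J=\bar v\,Q\,du-u\,Q\,d\bar v-2i\omega u\bar v\,\beta .$$

Up to $\rho$ times an integrable function, $\mathcal J\rho$ equals $-2i\omega b(u_+\bar v_+-u_-\bar v_-)$. The mixed terms are absent because $(Q\,d\theta-2\beta)\rho=O(\rho)$. Integrating against $\chi_\eta$ gives the flux identity

$$\langle Pu,v\rangle-\langle u,Pv\rangle=-2i\omega\big(\langle u_+,v_+\rangle_\partial-\langle u_-,v_-\rangle_\partial\big). \tag{2.8}$$

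If $P(\omega)$ is invertible, so is $\check P(-\omega)$. For if $z=e^{i\omega\theta}z_-$ solves $Pz=0$, then (2.8) gives $\langle F,z\rangle=\langle PRF,z\rangle=0$ for every $F$, and the index is zero.

Given a smooth amplitude $a$ on $\partial\Sigma$, with smooth extension $\tilde a$, the scattering solution is

$$u=e^{i\omega\theta}\tilde a-R(\omega)\,e^{i\omega\theta}\check P(-\omega)\tilde a. \tag{2.9}$$

We define $S(\omega)a=u_+|_{\partial\Sigma}$. By (2.8), $S$ extends to an isometry of $L^2(\partial\Sigma,dA)$. Let $S_{ij}$ be its block from $\mathcal H_j$ to $\mathcal H_i$. The greybody factor is the squared Hilbert–Schmidt norm

$$\gamma_{ij}(\omega)=\|S_{ij}(\omega)\|_{\rm HS}^2,\qquad i\ne j. \tag{2.10}$$

In spherical symmetry this is the usual sum of $|T_\ell|^2$ over all harmonics.

### 2.4 The Greybody Factor at Low Frequency

The source $e^{i\omega\theta}\check P(-\omega)\tilde a$ in (2.9) is holomorphic in $L^2$ for $|\operatorname{Im}\omega|<\frac12\min k_j$. At $\omega=0$ it equals $L\tilde a$, which is orthogonal to $1$. The pole in (2.7) therefore does not contribute, and $u_+$ is holomorphic at $\omega=0$.

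The limiting wave lies in $\mathcal D$ and is annihilated by $L$. It is thus a constant $u_0$, and $S(0)a=u_0-a$. To find $u_0$, put $v=1$ in (2.8):

$$i\omega\int u\operatorname{div}\beta\,d\mu+O(\omega^2)=-2i\omega\langle Sa,1\rangle_\partial .$$

Dividing by $\omega$ and letting $\omega\to0$ gives $u_0A=2\big(u_0A-\int a\,dA\big)$. Hence

$$S(0)a=\frac2A\int_{\partial\Sigma}a\,dA-a. \tag{2.11}$$

It remains to control the sum over modes. Let $U$ be a compact invariant subset of the interior, and let $F$ be supported in $U$. The wave $z=e^{i\omega\theta}z_-$, with $z_-=\check P(-\omega)^{-1}e^{-i\omega\theta}F$, solves $Pz=F$. So (2.8) gives

$$\langle u,F\rangle=-2i\omega\langle a,z_-\rangle_\partial .$$

By (2.7), $\omega\check P(-\omega)^{-1}$ is holomorphic at zero. The map $a\mapsto u|_U$ is therefore a holomorphic family of bounded operators from $L^2(\partial\Sigma)$ to $L^2(U)$. Since $U$ is arbitrary, interior elliptic regularity upgrades the target to any $H^m(U)$. In particular, the map is a holomorphic family of Hilbert–Schmidt operators into $H^1(U)$.

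Now let $a$ be supported on $\mathcal H_j$. Choose a cutoff $\chi$ equal to one near $\mathcal H_i$, and vanishing near the other horizons and on the support of $\tilde a$. Then $\chi u\in\mathcal D$, so

$$S_{ij}a=\big(R(\omega)[P,\chi]u\big)\big|_{\mathcal H_i}.$$

The commutator is a first-order operator supported in the interior. Thus $S_{ij}$ is meromorphic in the Hilbert–Schmidt norm. It has no pole at zero, because $S_{ij}a$ has none for smooth $a$.

Consequently $\gamma_{ij}$ is analytic near zero. It is even, because complex conjugation exchanges $\omega$ and $-\omega$. By (2.11), $S_{ij}(0)$ has rank one and norm $2\sqrt{A_iA_j}/A$. We conclude that

$$\gamma_{ij}(\omega)=\frac{4A_iA_j}{A^2}+O(\omega^2),$$

which proves Theorem 1. A single channel carries the leading term, and all other channels together contribute $O(\omega^2)$.

## 3. Small Black Holes

In retarded coordinates the dS metric is $-(1-r^2)dt^2-2\,dt\,dr+r^2d\Omega^2$, with $r=|x|\le1$ and $x\in\mathbb R^n$. In the notation of (2.1),

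$$\alpha_0=0,\qquad\beta_0=-\partial_r,\qquad Q_0=I-x\otimes x,\qquad d\mu_0=d^nx .$$

The wave operator is

$$P_0=L_0-\frac{2i\omega}{r}Z,\qquad Z=r\partial_r+\frac{n-1}2. \tag{3.1}$$

Multiplying the wave by $(1+r)^{i\omega}$ turns $P_0$ into a smooth operator, with $\beta=-r\partial_r$ and $\alpha=1$. This multiplication preserves $\mathcal D$, by Hardy's inequality, so section 2 applies to $P_0$. We call a solution $v$ *regular* if $(1+r)^{i\omega}v$ is smooth at the origin.

We now consider metrics $g_\varepsilon$ satisfying (G1)–(G3), for which $\Sigma$ consists of the shell $\varepsilon\le r\le1$ and a compact core $\mathcal K$ attached along $r=\varepsilon$. The torus acts on the shell by rotations. The cosmological horizon is $\mathcal C=\{r=1\}$. All other horizons lie in the core, and we call their union $\mathcal H$. We assume the following.

- **(S1)** In the variables $t/\varepsilon$ and $x/\varepsilon$, the metrics $\varepsilon^{-2}g_\varepsilon$ converge smoothly, on compact subsets of a fixed manifold containing the core, to a Lorentzian metric satisfying (G2) and (G3).
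- **(S2)** On the shell, the Cartesian derivatives of order $m\ge0$ of $Q-Q_0$, $\beta-\beta_0$ and $d\mu/d^nx-1$ are bounded by $C_m\varepsilon r^{-1-m}$. Those of $\alpha$ are bounded by $C_m\varepsilon^2r^{-2-m}$.

The first condition says that the black hole has a non-extremal limiting shape. The second says that its field decays at least like $\varepsilon/r$, and that $t$ is null to the next order. They imply $A_H\asymp\varepsilon^{n-1}$ and $A_C=\Omega(1+O(\varepsilon))$, where $\Omega$ is the area of the unit sphere. The greybody factor $\gamma$ is (2.10) for the block from $\mathcal H$ to $\mathcal C$.

The modification of $Q$ in section 2.1 can be made uniformly in $\varepsilon$. Near $\mathcal C$, only the first step is needed. It preserves (S2), because $Q(d\rho,\cdot)=O(\varepsilon)$ there. The tensor $Q$ is then already positive for $C\varepsilon\le r<1$, and at smaller radii we use (S1).

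Next we replace $\varepsilon$ by a large fixed multiple of itself, enlarging the core. After this, the inner modifications lie inside the core, and $C_0,C_1$ are smaller than any prescribed $\eta_0$.

We set $r=\varepsilon$ on the core, and measure lengths there with $\varepsilon^2$ times a fixed metric. We choose $\theta$ so that, for $r\le\frac12$, it is supported in the core and equals $\varepsilon$ times a uniformly controlled function of the rescaled variables. Then $|\alpha|+|\beta|+r|\operatorname{div}\beta|\lesssim1$ for both $P$ and $\check P$ in $r\le\frac12$.

The matching will take place at the radius

$$s=\frac{c}{1+\omega},\qquad\text{so that}\qquad\frac\varepsilon s\asymp\delta,\qquad\omega s\le c,\qquad h(\omega)\asymp s^{1-n}.$$

The constants are fixed in the order $\sigma,\eta_0,c,\delta_0$, each small in terms of the previous ones. Implicit constants never depend on $\varepsilon$ or $\omega$. Waves and sources are measured in the norms

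$$\|u\|_p^2=\int r^{-p}\Big(|du|^2+\frac{|u|^2}{r^2}\Big)d\mu,\qquad[F]_p^2=\int r^{2-p}|F|^2d\mu ,$$

with $p=0$ or $p=n-2-2\sigma$.

### 3.1 The Three Regions

#### Region I: The Horizon Region

Let $u$ be defined on $r\le3s$ and vanish at $r=3s$. Assume that it belongs to $\mathcal D$ near $\mathcal H$ and to $H^2$ elsewhere. We show that

$$\|u\|_p\lesssim[Pu]_p, \tag{3.2}$$

and likewise with $\check P(-\omega)$ in place of $P(\omega)$.

The weight $r^{-p}$ is constant on the core. On the shell,

$$Lr^{-p}=p\big(n-2-p+O(\eta_0+c^2)\big)r^{-p-2}\ge0 .$$

Using (2.4) and integrating by parts once more,

$$\operatorname{Re}\langle Lu,r^{-p}u\rangle=\int r^{-p}Q(du,d\bar u)\,d\mu+\frac12\int_{r>\varepsilon}|u|^2Lr^{-p}\,d\mu+\frac p2\,\varepsilon^{-p-1}\int_{r=\varepsilon}|u|^2Q(dr,dr)\frac{d\mu}{dr}.$$

The last two terms are non-negative. Since $p<n-2$, Hardy's inequality shows that the first term controls the part of $\|u\|_p^2$ on the shell.

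On the core we have, by scaling,

$$\varepsilon^{-2}\int_{\mathcal K}|u|^2\lesssim\int_{r\le2\varepsilon}Q(du,d\bar u)+\varepsilon^{-2}\int_{\varepsilon<r<2\varepsilon}|u|^2,$$

$$\int_{\mathcal K}|du|^2\lesssim\int_{\mathcal K}\Big(\varepsilon^2|Lu|^2+Q(du,d\bar u)\Big).$$

The first is Poincaré's inequality, supplemented near $\mathcal H$ by $\int|u|^2d\rho\le4\int\rho^2|\partial_\rho u|^2d\rho$ for functions cut off to a collar. The second is (2.6), with $Y$ supported in the core and pointing outwards on $\mathcal H$.

Together these give $\|u\|_p^2\lesssim[Lu]_p\|u\|_p+[Lu]_p^2$, and hence $\|u\|_p\lesssim[Lu]_p$. Finally, $[(P-L)u]_p\lesssim\omega s\|u\|_p$, and the same holds for $\check P$. This term is absorbed for small $c$, which proves (3.2).

We also record the trace inequality on the core, in scaled form:

$$\|u\|_{L^2(\mathcal H)}\lesssim\varepsilon^{(1+p)/2}\|u\|_p. \tag{3.3}$$

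#### Region II: The Intermediate Region

We need two facts about the range $\varepsilon\ll r\ll s$. First, it is long on a logarithmic scale. There is thus a cutoff $\chi$, equal to one for $r\le2\varepsilon$ and to zero for $r\ge s$, with $r|\nabla\chi|+r^2|\nabla^2\chi|\lesssim1/|\log\delta|$. Since $\omega r\le c$ on its support,

$$\big[\,[P,\chi]u\,\big]_0\lesssim\frac{\|u\|_0}{|\log\delta|}. \tag{3.4}$$

Second, a regular dS wave $v$ can be carried over to the black hole geometry. Let $\chi_0$ equal one on $[0,1]$ and zero on $[2,\infty)$, and put

$$v^\flat=v(0)+\big(1-\chi_0(r/\varepsilon)\big)\big(v-v(0)\big).$$

This equals $v(0)$ on the core. Suppose that on $r\le s'$, where $s\le s'\le3s$, we have

$$P_0v=0,\qquad|\nabla v|+r|\nabla^2v|+\omega|v|\le m .$$

For $r\ge2\varepsilon$, condition (S2) gives $r|Pv^\flat|=r|(P-P_0)v|\lesssim m\varepsilon/r$. For $r\le2\varepsilon$, we have directly $r|Pv^\flat|\lesssim m$. Integrating over $r\le s'$ and using $p<n-2$,

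$$[Pv^\flat]_p\lesssim m\,\varepsilon\,s^{(n-2-p)/2}. \tag{3.5}$$

The same bound holds for $\check P(-\omega)$, which differs from $P(\omega)$ in this range only on the core.

#### Region III: The Asymptotic Region

Let $u\in\mathcal D$ vanish on the core. We apply (2.6) with $Y=r\partial_r$ on the shell. In dS space $\mathcal L_YQ_0=-2I$ and $\operatorname{div}Y=n$, so

$$E_Y+(n-1)Q_0=I+x\otimes x .$$

For $g_\varepsilon$ this changes by $O(\eta_0)$. Therefore

$$2\operatorname{Re}\langle Lu,Zu\rangle\ge\tfrac12\|\nabla u\|^2 .$$

The frequency term in (3.1) makes no contribution to $\operatorname{Re}\langle Pu,Zu\rangle$, however large $\omega$ is. By (S2), the remaining terms obey

$$\Big[\Big(P-L+\frac{2i\omega}rZ\Big)u\Big]_0\lesssim(\omega\varepsilon+\omega^2\varepsilon^2)\|u\|_0 .$$

We also have $|\langle F,Zu\rangle|\lesssim[F]_0\|u\|_0$, and Hardy's inequality $\|u/r\|\lesssim\|\nabla u\|+\|u\|_{L^2(\mathcal C)}$. For small $\delta$, it follows that

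$$\|u\|_0\lesssim[Pu]_0+\|u\|_{L^2(\mathcal C)}. \tag{3.6}$$

For arbitrary $u\in\mathcal D$, apply (3.2) to $\chi u$ and (3.6) to $(1-\chi)u$. The commutator (3.4) is absorbed when $\delta\le\delta_0$. Thus (3.6) holds for all $u\in\mathcal D$.

The flux identity (2.8) with $v=u$ gives $\omega\|u\|_{L^2(\mathcal C)}^2\le[Pu]_0\|u\|_0$. Combining this with (3.6), and using $1+1/\omega\asymp1/(\omega s)$, we obtain

$$\omega s\,\|u\|_0\lesssim[Pu]_0,\qquad\omega\,\|u\|_{L^2(\mathcal C)}\lesssim s^{-1/2}[Pu]_0. \tag{3.7}$$

Since the index is zero, $P(\omega)$ is invertible throughout the range of Theorem 2. The same multiplier calculation, with no gluing needed, proves (3.6) and (3.7) for $P_0$ on the whole ball.

### 3.2 Scalar Waves in de Sitter Spacetime

The regular radial solution with $\psi(0)=1$ is

$$\psi=(1+r)^{-i\omega}\,{}_2F_1\Big(-\frac{i\omega}2,\frac{n-i\omega}2;\frac n2;r^2\Big).$$

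Its power series shows that $|\nabla\psi|+r|\nabla^2\psi|\lesssim\omega$ for $r\le3s$. In particular, $\psi$ is close to one there. As in [1], the connection formula at $r=1$ gives

$$|\psi_+(1)|=\left|\frac{\Gamma(\frac n2)\Gamma(i\omega)}{\Gamma(\frac{n+i\omega}2)\Gamma(\frac{i\omega}2)}\right|=\frac1{2\sqrt{h(\omega)}},$$

where the last step is the duplication formula.

Choose a smooth radial source $F_0$, supported in $s<r<2s$, with $|F_0|\lesssim s^{-n}$ and $\int\psi\bar F_0\,d^nx=1$. Then $[F_0]_0\lesssim s^{1-n/2}$. The spherical average of any regular solution $v$ in $r\le3s$ is $v(0)\psi$, so

$$\int v\,\bar F_0\,d^nx=v(0). \tag{3.8}$$

Let $G=P_0^{-1}F_0$. It is radial and smooth at $r=1$. Applying (2.8) to $G$ and $\psi$ gives $1=2\omega\,\Omega\,|G(1)|\,|\psi_+(1)|$, that is,

$$2\omega\|G\|_{L^2(\mathcal C)}=2\sqrt{h/\Omega}. \tag{3.9}$$

We also need the bound

$$\|\nabla G\|+\omega s\,\|G/r\|\lesssim s^{1-n/2}. \tag{3.10}$$

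This follows from (3.7), except for the gradient term when $\omega\le1$. In that case we apply (3.6) to $G-G(1)$, using $[P_01]_0\lesssim\omega$ and $\omega|G(1)|\lesssim1$.

We now compare $G$ with the wave $RF_0$ produced by the same source in the black hole geometry. For $r\le s$ we have $G=G(0)\psi$, and (3.10) gives $\omega|G(0)|\lesssim s^{1-n}$. So (3.5) applies there with $m\lesssim s^{1-n}$.

For $r\ge s$, the coefficient of $G''$ in $(P-P_0)G$ is $O\big((1-r^2)\varepsilon/r\big)$, because both $Q(dr,dr)$ and $Q_0(dr,dr)$ vanish on $\mathcal C$. The radial equation gives

$$r(1-r^2)|G''|\lesssim(1+\omega r)|G'|+\omega|G|+r|F_0| .$$

Hence, by (S2),

$$r|(P-P_0)G|\lesssim\delta\Big(|G'|+\omega s\frac{|G|}r+r|F_0|\Big),\qquad r\ge s .$$

Adding the two ranges, we find $[PG^\flat-F_0]_0\lesssim\delta s^{1-n/2}$. Then (3.7) yields

$$\omega\|RF_0-G\|_{L^2(\mathcal C)}\lesssim\delta s^{(1-n)/2}\asymp\delta\sqrt h .$$

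Together with (3.9), this gives

$$2\omega\|RF_0\|_{L^2(\mathcal C)}=2\sqrt{h/A_C}\,\big(1+O(\delta)\big). \tag{3.11}$$

### 3.3 The Greybody Factor

Let $\varphi$ run over a smooth orthonormal basis of the invariant functions on $\mathcal C$. Let $z=z^\varphi$ solve $Pz=0$, with $z_+=\varphi$ on $\mathcal C$ and $z_+=0$ for $r\le\frac12$. This solution exists because $\check P(-\omega)$ is invertible.

Pairing $z$ in (2.8) with a scattering solution whose amplitude $a$ is supported on $\mathcal H$ gives $\langle Sa,\varphi\rangle_{\mathcal C}=\langle a,z_-\rangle_{\mathcal H}$. Therefore

$$\gamma=\sum_\varphi\|z^\varphi_-\|_{L^2(\mathcal H)}^2. \tag{3.12}$$

Pairing $z$ with $RF$ instead gives

$$\langle F,z\rangle=-2i\omega\langle RF,\varphi\rangle_{\mathcal C}. \tag{3.13}$$

For $F=F_0$, Parseval's identity and (3.11) yield

$$\sum_\varphi|\langle z^\varphi,F_0\rangle|^2=\frac{4h}{A_C}\big(1+O(\delta)\big). \tag{3.14}$$

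For general $F$ supported in $2s<r<4s$, equations (3.13) and (3.7) show that the map $\varphi\mapsto z$ satisfies

$$\|z\|_{L^2(2s<r<4s)}\lesssim s^{1/2}\|\varphi\| .$$

After rescaling $x$ by $s$, the equation on this annulus is uniformly elliptic, with uniformly smooth coefficients. Regard $z|_{r=3s}$ as a function on the unit sphere. Each of its Sobolev norms is then $\lesssim s^{(1-n)/2}\|\varphi\|$. Let $B_\varphi$ be its $C^3$ norm. Sobolev embeddings that lose enough derivatives are Hilbert–Schmidt, so

$$\sum_\varphi B_\varphi^2\lesssim s^{1-n}\asymp h. \tag{3.15}$$

It remains to show that $z_-$ is nearly constant on $\mathcal H$, with value $\langle z,F_0\rangle$. Let $v$ be the regular solution of $P_0v=0$ in $r\le3s$ that agrees with $z$ at $r=3s$. This Dirichlet problem is uniquely solvable because $\omega s$ is small. Schauder estimates for $(1+r)^{i\omega}v$ give

$$|\nabla v|+r|\nabla^2v|+\omega|v|\lesssim B_\varphi/s .$$

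The difference $w=z_--v^\flat$ vanishes at $r=3s$ and satisfies $\check P(-\omega)w=-\check P(-\omega)v^\flat$. By (3.2) and (3.5), with $p=n-2-2\sigma$,

$$\|w\|_p\lesssim\delta s^\sigma B_\varphi .$$

On the horizon, (3.3) gives

$$\|z_--v(0)\|_{L^2(\mathcal H)}\lesssim\varepsilon^{\frac{n-1}2-\sigma}\,\delta s^\sigma B_\varphi\lesssim\sqrt{A_H}\;\delta^{1-\sigma}B_\varphi .$$

On the support of $F_0$ we have $w=z-v$ and $d\mu=(1+O(\delta))\,d^nx$. So (3.8) gives

$$|\langle z,F_0\rangle-v(0)|\lesssim s^{p/2}\|w\|_p[F_0]_0+\delta B_\varphi\lesssim\delta B_\varphi .$$

Combining the last two bounds and summing with (3.15),

$$\sum_\varphi\big\|z^\varphi_--\langle z^\varphi,F_0\rangle\big\|^2_{L^2(\mathcal H)}\lesssim A_H\,h\,\delta^{2-2\sigma}. \tag{3.16}$$

The triangle inequality, together with (3.12) and (3.14), now gives

$$\gamma(\omega)=4h(\omega)\frac{A_H}{A_C}\Big(1+O\big(\delta^{1-\sigma}\big)\Big).$$

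This proves Theorem 2. By (3.16), all channels but one together carry a fraction $O(\delta^{2-2\sigma})$ of the flux.

To see that the error cannot be $o(\delta)$ in general, replace $t$ by $(1+\varepsilon)t$. This preserves (S1), (S2) and the areas, but it divides the frequency of a given wave by $1+\varepsilon$. Since $h'(1)\neq0$, the two resulting predictions for the same transmission probability differ by a relative amount of order $\varepsilon$.

### 3.4 Examples

#### Spherically Symmetric Solutions

Take the metric function $f=1-r^2+f_h(r)$, as in [1]. Suppose that $|(r\partial_r)^mf_h|\lesssim\varepsilon/r$, and that $1+f_h$ has a smooth limit in the variable $r/\varepsilon$, with a simple outermost zero. This includes the non-extremal Reissner–Nordström dS family.

In retarded coordinates the only deviation from dS space is $Q-Q_0=f_h\,\partial_r\otimes\partial_r$. A dilation by $1+O(\varepsilon)$ puts the cosmological horizon at $r=1$, and inside the core we change to advanced time. Conditions (S1) and (S2) then hold. Theorem 2 proves (1.1), now with an error bound and with all partial waves included.

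#### The Myers–Perry de Sitter Solution

For arbitrary $d$ and spins $a_i$, this metric has the Kerr–Schild form [18]

$$g^{-1}=g_0^{-1}-V\,\ell\otimes\ell,\qquad\ell=\frac{\partial_\tau}{1-\tilde r^2}+\partial_{\tilde r}+\sum_i\frac{a_i}{\tilde r^2+a_i^2}\,\partial_{\phi_i},$$

with $d\mu=d^nx$ and $\ell$ taken outgoing. Here $\tau$ is the static dS time and $\tilde r$ is the spheroidal radius. In terms of direction cosines $y_i$,

$$r^2=\sum_i\frac{(\tilde r^2+a_i^2)y_i^2}{1+a_i^2},\qquad W\equiv\sum_i\frac{y_i^2}{1+a_i^2}.$$

It follows that $1-r^2=W(1-\tilde r^2)$ and $r\,\partial_{\tilde r}r=\tilde rW$. The retarded time $t=\tau-\operatorname{artanh}r$ then satisfies

$$\ell t=\frac{1-W}{r(r+\tilde r)},$$

so $\ell$ is smooth across $r=1$.

Scale the mass as $\varepsilon^{d-3}$ and the spins as $\varepsilon$, with a non-extremal limit. Then $V=O\big((\varepsilon/r)^{d-3}\big)$, $\ell t=O(\varepsilon^2/r^2)$, and the spatial components of $\ell$ are bounded. The corresponding bounds hold for derivatives. The cosmological horizon is a graph $r=1+O(\varepsilon)$ over the sphere, which an angle-dependent dilation moves to $r=1$. This gives (S2). In ingoing coordinates on the core, the rescaled metric converges to the Myers–Perry metric, which gives (S1).

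Theorem 2 therefore holds for all spins in every dimension. Theorem 1 holds for every member of the family with non-degenerate event and cosmological horizons, whatever its size. In four dimensions, with or without charge, it reads

$$\gamma(\omega)=\frac{4(R_H^2+a^2)(R_C^2+a^2)}{(R_H^2+R_C^2+2a^2)^2}+O(\omega^2),$$

where $R_H$ and $R_C$ are the Boyer–Lindquist radii of the two horizons.

#### Several Black Holes

Static and spinning black hole binaries in dS space have been constructed numerically in [19, 20]. No separation of variables is known for them, but Theorem 1 needs only their horizon areas. With $A=A_1+A_2+A_C$, a zero-frequency quantum emitted by the first black hole in the leading channel has three possible fates:

- it reaches the cosmological horizon, with probability $4A_1A_C/A^2$;
- it falls into the second black hole, with probability $4A_1A_2/A^2$;
- it returns to the first, with probability $(1-2A_1/A)^2$.

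These probabilities sum to one, and they depend on the separation and the spins only through the areas.
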